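\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\kaCPP}{{\sc $k$-arc CPP}}
\newcommand{\kaGCPP}{{\sc $k$-arc GCPP}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The $k$-Arc Chinese Postman Problem\\ in Time $2^{O(k\log k)}n^{O(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mixed Chinese Postman Problem asks for a cheapest closed walk that uses
every edge and every arc of a mixed graph. Gutin, Jones and Sheng proved that
it is fixed-parameter tractable in the number $k$ of arcs, and the best running
time stated since then is $k^{O(k^4)}n^{O(1)}$. We give a deterministic
algorithm with running time $k^{O(k)}n^{O(1)}$. It allows the cost of each edge
or arc to be any nondecreasing function of the number of times it is traversed,
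and in this generality we prove it optimal under the Exponential Time
Hypothesis. If nothing may be traversed more than $\mu$ times, the running time
is $\mu^{O(k)}n^{O(1)}$, which is optimal for every constant $\mu\ge2$. For the
usual linear costs we rule out time $2^{o(k)}n^{O(1)}$ and polynomial kernels,
under standard assumptions. Whether time $2^{O(k)}n^{O(1)}$ is attainable for
linear costs remains open.
\end{abstract}

\section{Introduction}

A \emph{mixed graph} $G=(V,E\cup A)$ has a set $E$ of undirected edges and a
set $A$ of directed arcs. We use the word \emph{link} for both. A \emph{tour}
of $G$ is a closed walk that uses every link and respects the directions of the
arcs. The subject of this paper is the following problem.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
{\sc $k$-arc Chinese Postman Problem} (\kaCPP)

\emph{Instance:} A strongly connected mixed graph $G=(V,E\cup A)$ and a
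nonnegative integer weight $w(e)$ for each link $e$.

\emph{Parameter:} $k=|A|$.

\emph{Output:} A tour of $G$ of least total weight.
\end{minipage}~}
\end{quote}

Without arcs the problem is polynomial-time solvable \cite{EJ}, while in
general it is NP-hard \cite{Pap}. It is W[1]-hard when parameterized by
pathwidth \cite{GJW}. Gutin, Jones and Sheng \cite{GJS} answered a question of
van Bevern \emph{et al.}\ \cite{BNSW} by proving that \kaCPP{} is
fixed-parameter tractable. Their proof rests on the treewidth reduction of
Marx, O'Sullivan and Razgon \cite{MOR}, which leads to a doubly exponential
dependence on $k$. Sheng and Gutin \cite{SG} later stated the bound
$k^{O(k^4)}n^{O(1)}$, the best that we are aware of.\footnote{Their analysis
assumes that duplicating an edge of the minimum important cut increases the
size of a minimum cut \cite[Lemma~4]{SG}. This fails when several minimum cuts
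lie in series, as on a path. Nothing below depends on that analysis.}
Here and throughout, $n$ is the size of the input. Van Bevern \emph{et al.}\
also asked whether time $2^{O(k)}n^{O(1)}$ is possible (see \cite{SG}).

We will solve \kaCPP{} in time $2^{O(k\log k)}n^{O(1)}$. The algorithm applies
to a more general problem, which covers bounds on the number of traversals and
fixed charges for repeating a street.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
{\sc $k$-arc CPP with General Costs} (\kaGCPP)

\emph{Instance:} A strongly connected mixed graph $G=(V,E\cup A)$ and, for each
link $e$, a nondecreasing function
$c_e:\{1,2,\dots\}\to\mathbb{N}_0\cup\{\infty\}$.

\emph{Parameter:} $k=|A|$.

\emph{Output:} A tour minimizing $\sum_e c_e(m(e))$, where $m(e)$ is the number
of times the tour traverses $e$.
\end{minipage}~}
\end{quote}

Thus \kaCPP{} is the case of \emph{linear} costs $c_e(j)=j\,w(e)$. An instance
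is \emph{$\mu$-bounded} if $c_e(j)=\infty$ for all $e$ and all $j>\mu$. Our
results are as follows, where ETH is the Exponential Time Hypothesis.
\begin{itemize}
\item \kaGCPP{} is solvable in time $2^{O(k\log k)}n^{O(1)}$, and in time
$\mu^{O(k)}n^{O(1)}$ on $\mu$-bounded instances (Theorem~\ref{thm:main}).
\item Under ETH, \kaCPP{} cannot be solved in time $2^{o(k)}n^{O(1)}$, and
neither can $2$-bounded \kaGCPP. Moreover, \kaCPP{} has no polynomial kernel
unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ (Theorem~\ref{thm:linear}).
\item Under ETH, \kaGCPP{} cannot be solved in time $2^{o(k\log k)}n^{O(1)}$
(Theorem~\ref{thm:general}).
\end{itemize}
So the exponent is optimal up to a constant factor both for general costs and
for every constant bound $\mu\ge2$. For linear costs without such a bound a
factor $\log k$ remains, and we do not settle the question of van Bevern
\emph{et al.}

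The algorithm has two ingredients. First, an optimal tour comes with a chain of
cuts, each having at most $2k$ edges, such that between consecutive cuts only
parity matters. There may be $n^{\Theta(k)}$ cuts of this size, so we cannot
try them all. Second, we construct $2^{O(k)}n^{O(1)}$ vertex sets, each with
$O(k)$ boundary edges, that support a dynamic program whatever the chain is.
They come from a laminar family of well-linked sets, which we enlarge each time
an attempt to decompose the graph fails.

Several ideas are borrowed. From \cite{GJS} we take the separation of a tour
into a flow and a parity correction, the use of minimum weight joins away from
small cuts, and the cycle reversal that bounds multiplicities; the bound $2k$
on multiplicities appears in \cite{SG}. Well-linked sets and the uncrossing of
cuts with them go back to Robertson and Seymour \cite{RS}, and laminar families
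of such sets are central in work of Korhonen \cite{Kor}. Important cuts are due
to Marx \cite{Marx}. They were applied to \kaCPP{} in \cite{SG}, and used to
cut small pieces off highly connected parts of a graph by Cygan \emph{et al.}\
\cite{CLPPS}. Single-exponential decompositions in a related spirit were
recently found for {\sc Minimum Bisection} \cite{AKW,Kum}; we do not use them.

We proceed as follows. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:chain} finds the chain of cuts. Section~\ref{sec:wl}
introduces well-linked sets and their fringes. The decomposition is built in
Section~\ref{sec:decomp} and used for dynamic programming in
Section~\ref{sec:dp}. Section~\ref{sec:lower} proves the lower bounds, and
Section~\ref{sec:open} describes what is left open.

\section{Further Terminology and Notation}\label{sec:prelim}

Graphs may have parallel links but no loops. We assume that $k\ge1$ and that
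$c_e(1)<\infty$ for all $e$. Each $c_e$ is given by its first $2k$ values;
Lemma~\ref{lem:chain} shows that the others are irrelevant.

A \emph{flow value} on an edge is an integer, measured along a fixed reference
direction. An edge that carries $x$ from $u$ to $v$ carries $-x$ from $v$ to
$u$. A \emph{circulation} assigns flow values to all links so that flow is
conserved at each vertex.

\begin{definition}
A \emph{plan} is a pair $(m,f)$, where $m$ assigns a positive integer to each
link and $f$ is a circulation, such that $f(a)=m(a)$ for every arc $a$,
$|f(e)|\le m(e)$ for every edge $e$, and the sum of $m$ over the links at each
vertex is even. Its cost is $\sum_e c_e(m(e))$.
\end{definition}

We do not require $f(e)$ and $m(e)$ to have the same parity. The next lemma is
classical \cite{FF}; compare the $t$-roads of \cite{GJS}.

\begin{lemma}\label{lem:plan}
There is a tour traversing each link $e$ exactly $m(e)$ times if and only if
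$(m,f)$ is a plan for some $f$. The tour can be found from the plan in time
polynomial in $n$ and $\max_e m(e)$.
\end{lemma}
\begin{proof}
Given a tour, let $f$ be its net flow. Given a plan, take $m(e)$ copies of each
link $e$ and direct $|f(e)|$ of them along $f$. The directed copies are
balanced at every vertex, so the undirected ones have even degree at every
vertex. Decompose the latter into cycles and direct each cycle. The result is a
connected balanced digraph, and its Euler tour is the required tour.
\end{proof}

Replacing a link by a path, consisting of this link followed by a new edge of
cost zero, changes neither $k$ nor the optimum. Hence our lower bounds also
hold for simple graphs.

For a vertex set $T$ of an undirected graph, a \emph{$T$-join} is an edge set
whose vertices of odd degree are exactly those of $T$. For nonnegative weights,
a minimum weight $T$-join can be found in polynomial time if one exists
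\cite{EJ}. A set family is \emph{laminar} if any two members are nested or
disjoint. A laminar family of nonempty subsets of $V$ has fewer than $2|V|$
members. A set $U$ \emph{splits} a set $K$ if both $K\cap U$ and $K\setminus U$
are nonempty.

\section{Reduction to a Chain of Small Cuts}\label{sec:chain}

We start by describing the structure of an optimal plan.

\begin{lemma}\label{lem:chain}
If there is a plan of finite cost, then there are an optimal plan $(m,f)$ and a
partition $V_1,\dots,V_r$ of $V$ with the following properties, where
$S_i=V_1\cup\dots\cup V_i$ and $S_0=\emptyset$.
\begin{enumerate}
\item[(a)] Every edge with both ends in one part has $|f(e)|\le1$.
\item[(b)] Every edge between two parts carries at least $1$ from the earlier
part to the later one.
\item[(c)] For each $i$, at most $2k$ edges join $S_i$ to $V\setminus S_i$.
\item[(d)] Every link has $m(e)\le 2k$.
\end{enumerate}
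\end{lemma}
\begin{proof}
Among the optimal tours take one with the fewest traversals. Let $m$ count its
traversals and let $F$ be its net flow, so that $F(e)\equiv m(e)\pmod 2$. Call
a link \emph{heavy} if $m(e)\ge3$. A heavy link has $|F(e)|=m(e)$, since
otherwise we could lower $m(e)$ by $2$ and still have a plan.

Define a digraph $R$ on $V$. Whenever an edge or a heavy arc carries a
nonnegative amount from $u$ to $v$, put an arc from $v$ to $u$ into $R$. An
edge with $F(e)=0$ thus gives two opposite arcs. Suppose that a directed cycle
of $R$ uses the arc given by a heavy link. The cycle then uses each link at
most once. Send two units of flow along it, and lower $m$ by $2$ on each of its
heavy links. Each of its other links is an edge that carried $1$ against the
cycle and has $m(e)=1$, or carried $0$ or $2$ and has $m(e)=2$. Such an edge
still satisfies $|F(e)|\le m(e)$. We obtain a plan of no greater cost with
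fewer traversals, a contradiction.

List the strong components $K_1,\dots,K_s$ of $R$ so that all arcs of $R$
between components go from later to earlier ones. Then every edge between two
components carries at least $1$ forwards. Every heavy link joins two different
components and carries its flow forwards.

Now consider the plans $(m,f)$ in which $f$ differs from $F$ only on edges
inside components. These edges have $|f(e)|\le m(e)\le2$. Choose $f$ so that as
few of them as possible have $|f(e)|=2$. For each $j$, define a digraph $R_j$
on $K_j$ as above, using $f$ and only the edges inside $K_j$. No edge with
$|f(e)|=2$ gives an arc on a directed cycle of $R_j$. Indeed, sending one unit
along that cycle would turn the values $2,1,0$ into $1,0,-1$ and improve $f$.
Replace each $K_j$ in the list by the strong components of $R_j$, again ordered
so that arcs between them go backwards. Let $V_1,\dots,V_r$ be the resulting
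list. Properties (a) and (b) hold by construction.

By (b), flow enters $S_i$ only along arcs, and these arcs are not heavy. So at
most $2k$ units enter $S_i$, and at most $2k$ units leave it. Together with (b)
this gives (c). Every heavy link carries $m(e)$ units out of some $S_i$, which
gives (d).
\end{proof}

We call the sets $V_i$ \emph{zones}. Until the end of Section~\ref{sec:dp} we
fix a plan and zones as in Lemma~\ref{lem:chain}, for use in the analysis only.

Next we remove the arcs. Let $H$ be the undirected graph obtained from $(V,E)$
by adding a vertex $\rho$ and, for each arc from $u$ to $v$, two edges $u\rho$
and $\rho v$. The graph $H$ is connected. For $X\subseteq V$, let $\delta(X)$
be the set of edges of $H$ with exactly one end in $X$, and let
$d(X)=|\delta(X)|$. Then $d(V)=2k$, and $d(X)>0$ for every nonempty
$X\subseteq V$.

Put $\bar\mu=\min\{\mu,2k\}$ if the instance is $\mu$-bounded with $\mu\ge2$,
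and $\bar\mu=2k$ otherwise. A \emph{label} of an edge of $H$ is a pair
$(m(e),f(e))$ of integers with $1\le m(e)\le\bar\mu$ and $|f(e)|\le m(e)$.

\begin{definition}
A \emph{state} of $X\subseteq V$ is a labelling of $\delta(X)$. A
\emph{completion} of the state is a labelling of the edges of $H[X]$ such that,
at every vertex of $X$, flow is conserved and the sum of $m$ is even. Its cost
is the sum of $c_e(m(e))$ over the edges of $H[X]$. It is \emph{plain} if
$|f(e)|\le1$ for all these edges.
\end{definition}

A state of $V$ is \emph{consistent} if, for each arc $a$ from $u$ to $v$, its
two edges have the same multiplicity $m(a)$ and carry $m(a)$ along
$u,\rho,v$. A plan with multiplicities at most $\bar\mu$ is the same thing as a
consistent state of $V$ together with a completion. In particular, our fixed
plan induces a state and a completion for every $X\subseteq V$. By
Lemma~\ref{lem:chain}(a), this completion is plain whenever $X$ lies in one
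zone.

\begin{lemma}\label{lem:plain}
Given $X$ and a state of $X$, in polynomial time we can find a cheapest plain
completion or report that there is none of finite cost.
\end{lemma}
\begin{proof}
Since $m(e)\ge1$, the conditions on $f$ and on $m$ are independent. Finding $f$
is a flow problem with unit capacities. As costs are nondecreasing, we may take
$m(e)\in\{1,2\}$. The edges with $m(e)=2$ must form a $T$-join of $H[X]$, for a
set $T$ determined by the state. We find a cheapest one for the weights
$c_e(2)-c_e(1)$, omitting edges of infinite weight.
\end{proof}

\section{Well-linked Sets and Fringes}\label{sec:wl}

All sets in this section and the next are subsets of $V$. We will use the
standard inequalities
\[
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\]
For disjoint $X,Y$, let $e(X,Y)$ be the number of edges between them. For any
$X,Y$, let $b_X(Y)$ be the number of edges of $\delta(X)$ with an end in
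$X\cap Y$. A \emph{terminal} of $X$ is a vertex of $X$ incident with an edge of
$\delta(X)$. Put $q=8k$.

\begin{definition}
A set $X$ is \emph{narrow} if $d(X)\le q$. It is \emph{well-linked} if it has
no partition into $X_1,X_2$ with $d(X_1)<d(X)$ and $d(X_2)<d(X)$. A
\emph{giant} is a well-linked set $X$ with $3q<d(X)\le4q$.
\end{definition}

Since $d(X_i)=b_X(X_i)+e(X_1,X_2)$, the set $X$ is well-linked exactly when
\begin{equation}\label{eq:wl}
\min\{b_X(Y),\ d(X)-b_X(Y)\}\le e(X\cap Y,\,X\setminus Y)
\quad\text{for every }Y.
\end{equation}
We can test this, and find a violating partition, by computing a minimum cut in
$H[X]$ for each bipartition of the terminals. This takes time
$2^{d(X)}n^{O(1)}$.

\begin{lemma}\label{lem:round}
Let $K$ be well-linked.
\begin{enumerate}
\item[(i)] If $U_1,U_2$ are disjoint and $K\subseteq U_1\cup U_2$, then all of
$K$ can be moved into one of the two sets without increasing $d(U_1)$ or
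$d(U_2)$.
\item[(ii)] For every $C$, we have $d(C\cup K)\le d(C)$ or
$d(C\setminus K)\le d(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $d(K\cap U_1)\ge d(K)$. As
$K\setminus U_2=K\cap U_1$, the two standard inequalities give
$d(U_1\cup K)\le d(U_1)$ and $d(U_2\setminus K)\le d(U_2)$. For (ii), apply (i)
to $C$ and $V\setminus C$.
\end{proof}

A giant cannot be divided into two sets with smaller boundaries. We will show
that, apart from a narrow piece that can be guessed, it lies in a single zone.

\begin{definition}
A \emph{fringe} of a giant $X$ is a narrow set $Y\subseteq X$ such that every
component of $H[Y]$ contains a terminal of $X$, and $d(Y')>d(Y)$ whenever
$Y\subsetneq Y'\subseteq X$.
\end{definition}

The empty set is a fringe, and $X$ is not. To list the fringes we use important
cuts. Let $P,Q$ be disjoint vertex sets of a graph. An inclusion-minimal edge
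cut separating $P$ from $Q$ is \emph{important} if no such cut of at most the
same size leaves a strictly larger set (under inclusion) reachable from $P$.

\begin{lemma}[\cite{Marx,CLL}; see {\cite[Section 8.2]{book}}]\label{lem:imp}
There are at most $4^q$ important cuts of size at most $q$ separating $P$ from
$Q$, and they can be listed in time $4^qn^{O(1)}$.
\end{lemma}

\begin{lemma}\label{lem:list}
A giant has $2^{O(k)}$ fringes, and they can be listed in time
$2^{O(k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $Y$ be a nonempty fringe of $X$, and let $P$ be the set of terminals of $X$
in $Y$. The set reachable from $P$ in $H-\delta(Y)$ is $Y$. No cut of size at
most $d(Y)$ separating $P$ from $V(H)\setminus X$ leaves a strictly larger set
reachable, by the definition of a fringe. This also shows that $\delta(Y)$ is a
minimal such cut, so it is important. We apply Lemma~\ref{lem:imp} to each of
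the at most $2^{4q}$ choices of $P$. Whether a candidate is a fringe can be
checked by minimum cut computations.
\end{proof}

\begin{lemma}\label{lem:fringe}
Every giant $X$ has a fringe $Y$ such that $X\setminus Y$ lies in one zone.
\end{lemma}
\begin{proof}
Let $i$ be the least index with $b_X(S_i)>2k$. It exists because $d(X)>2k$. We
have $b_X(S_{i-1})\le2k$. By \eqref{eq:wl} and Lemma~\ref{lem:chain}(c), we
also have $b_X(V\setminus S_i)\le2k$. Using Lemma~\ref{lem:chain}(c) again,
each of the sets $X\cap S_{i-1}$ and $X\setminus S_i$ has at most $4k$ boundary
edges. Hence their union $Y_0=X\setminus V_i$ is narrow.

Suppose that a component $W$ of $H[Y_0]$ contains no terminal of $X$. Then
every edge of $\delta(W\cap S_{i-1})$ leads to a vertex of
$X\setminus S_{i-1}$, and so carries positive flow outwards by
Lemma~\ref{lem:chain}(b). Flow is conserved, so there are no such edges, and
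$W\cap S_{i-1}$ is empty. In the same way, every edge of
$\delta(W\setminus S_i)$ carries positive flow inwards, so $W\setminus S_i$ is
empty. Thus $W$ is empty, a contradiction.

Among the sets $Y$ with $Y_0\subseteq Y\subseteq X$ that minimize $d(Y)$, take
an inclusion-maximal one. It is narrow, and its proper supersets in $X$ have
larger boundary. Every component of $H[Y]$ meets $Y_0$, since otherwise
deleting it would decrease $d(Y)$. Therefore every component contains a
terminal of $X$. So $Y$ is a fringe, and $X\setminus Y\subseteq V_i$.
\end{proof}

\section{Laminar Decomposition}\label{sec:decomp}

Lemma~\ref{lem:fringe} suggests guessing a fringe and recursing into it. But a
fringe may contain further giants, and nested guesses would multiply. In this
section we construct a small family of sets that absorbs all giants inside
fringes, so that guesses are never nested.

We first describe a splitting procedure. Its input is a nonempty narrow set
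$U_0$ and a family of pairwise disjoint nonempty narrow well-linked subsets of
$U_0$, called \emph{blocks}. Its output is a binary tree with root $U_0$, whose
nodes are nonempty sets and in which the two children of a node partition it.
At a node $U$ we apply the first rule that fits.
\begin{enumerate}
\item If $U$ is a block, it is a \emph{block leaf}.
\item If $d(U)\le3q$ and $U$ contains a block $K$, its children are $K$ and
$U\setminus K$.
\item If $d(U)\le3q$, look for a partition of $U$ into nonempty sets $U_1,U_2$
with $e(U_1,U_2)\le2k$. If there is one, these sets are the children. Otherwise
$U$ is a \emph{solid leaf}.
\item If $U$ is not well-linked, take a partition into $U_1,U_2$ with
$d(U_1),d(U_2)<d(U)$. Apply Lemma~\ref{lem:round}(i) to each block inside $U$
in turn. The two resulting sets are the children. Both have smaller boundary
than $U$, so neither equals $U$ and neither is empty.
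\item Otherwise $U$ is a \emph{giant leaf}.
\end{enumerate}
By induction, every node $U$ has $d(U)\le4q$ and splits no block. In
particular, giant leaves are giants. The tree has fewer than $2|V|$ nodes and
is built in time $2^{O(k)}n^{O(1)}$. By Lemma~\ref{lem:chain}(c), every solid
leaf lies in one zone.

Now let $\cL$ be a laminar family of nonempty narrow well-linked proper subsets
of $V$. It determines two kinds of trees.
\begin{itemize}
\item For each $N\in\cL\cup\{V\}$, the \emph{main tree} of $N$ is obtained by
splitting $N$. Its blocks are the maximal members of $\cL$ properly contained
in $N$.
\item For each giant leaf $X$ of a main tree and each nonempty fringe $Y$ of
$X$, the \emph{fringe tree} of $Y$ is obtained by splitting $Y$. Its blocks are
the maximal members of $\cL$ contained in $Y$.
\end{itemize}
By Lemma~\ref{lem:list} there are $2^{O(k)}n^{O(1)}$ trees. The following lemma
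is the key step.

\begin{lemma}\label{lem:grow}
If some fringe tree has a giant leaf, then in time $2^{O(k)}n^{O(1)}$ we can
find a nonempty narrow well-linked set $C\subsetneq V$ such that $C\notin\cL$
and $\cL\cup\{C\}$ is laminar.
\end{lemma}
\begin{proof}
Let $X$ be a giant leaf of a main tree, let $Y$ be a fringe of $X$, and let $Z$
be a giant leaf of the fringe tree of $Y$. Since $X$ splits no block of its
main tree, $\cL\cup\{X\}$ is laminar.

For a narrow set $C$ we have $e(Z\cap C,Z\setminus C)\le q$. By \eqref{eq:wl},
either $b_Z(C)\le q$ or $b_Z(C)\ge d(Z)-q>2q$. Call $C$ \emph{small} in the
first case and \emph{large} in the second. Thus a narrow set $C$ is large as
soon as $b_Z(C)>q$. This has two consequences.
\begin{enumerate}
\item[(A)] If $C$ is large and $K$ is small, then each of $C\cup K$ and
$C\setminus K$ is large provided that it is narrow.
\item[(B)] If a large set is partitioned into two narrow sets, then one of them
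is large.
\end{enumerate}
The set $Y$ is large, as it contains $Z$. Every member of $\cL$ contained in
$Y$ is small. Indeed, it lies in a block $K$ of the fringe tree, and $K$ is
either disjoint from $Z$ or contained in $Z$. In both cases
$b_Z(K)\le d(K)\le q$.

We now choose a set $M\in\cL\cup\{X\}$ and a large set $C\subseteq M$ with
$d(C)<d(M)$. If no large member of $\cL$ is contained in $X$, take $M=X$ and
$C=Y$. Otherwise let $M$ be an inclusion-minimal large member of $\cL$
contained in $X$, and take $C=Y\cap M$. In this case $M\not\subseteq Y$, so
$d(Y\cup M)>d(Y)$ because $Y$ is a fringe. Submodularity gives $d(C)<d(M)$, and
$C$ is large because $b_Z(C)=b_Z(M)$.

In both cases, all members of $\cL$ properly contained in $M$ are small. Let
$\mathcal K$ consist of the maximal ones. Repeat the following two steps.
\begin{enumerate}
\item For each $K\in\mathcal K$ in turn, replace $C$ by $C\cup K$ or
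$C\setminus K$ without increasing $d(C)$, using Lemma~\ref{lem:round}(ii).
By (A), $C$ remains large.
\item If $C$ is well-linked, stop. Otherwise partition $C$ into two sets with
smaller boundaries, and replace $C$ by a large one, using (B).
\end{enumerate}
Every repetition but the last decreases $d(C)$, so there are at most $q+1$ of
them. The final set $C$ is well-linked and large, and hence narrow and
nonempty. It is a proper subset of $M$, because $d(C)<d(M)$. Being a large
proper subset of $M$, it is not in $\cL$. Finally, each member of $\cL$
contains $M$, is disjoint from $M$, or lies in some $K\in\mathcal K$. As $C$
splits no such $K$, the family $\cL\cup\{C\}$ is laminar.
\end{proof}

\begin{corollary}\label{cor:family}
In time $2^{O(k)}n^{O(1)}$ we can construct a family $\cL$, together with its
main trees and fringe trees, such that no fringe tree has a giant leaf.
\end{corollary}
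\begin{proof}
Start with $\cL=\emptyset$ and build all trees. As long as
Lemma~\ref{lem:grow} applies, add the set $C$ to $\cL$ and rebuild the trees.
By laminarity this happens fewer than $2|V|$ times.
\end{proof}

\section{Dynamic Programming}\label{sec:dp}

Take the trees of Corollary~\ref{cor:family}. Let $\mathcal F$ consist of all
their nodes, together with the sets $X\setminus Y$, where $X$ is a giant leaf
and $Y$ is a fringe of $X$. Every $U\in\mathcal F$ has $d(U)\le5q$. A
\emph{division} of $U$ is a partition of $U$ of one of two kinds:
\begin{itemize}
\item into the two children of $U$ in one of the trees;
\item into $Y$ and $U\setminus Y$, where $U$ is a giant leaf and $Y$ is a
nonempty fringe of $U$.
\end{itemize}
In total there are $2^{O(k)}n^{O(1)}$ sets and divisions.

We process the sets $U\in\mathcal F$ in order of increasing size. For each
state $\sigma$ of $U$ we store the cheapest of the following completions, if
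there is any.
\begin{enumerate}
\item A cheapest plain completion of $\sigma$, found by Lemma~\ref{lem:plain}.
\item For each division of $U$ into $U_1,U_2$ and each labelling of the edges
between $U_1$ and $U_2$, the union of this labelling with the completions
stored for the resulting states of $U_1$ and $U_2$, if both exist.
\end{enumerate}
Each candidate is a completion of $\sigma$. Call $U$ \emph{good} if, for the
state induced by our fixed optimal plan, a completion is stored and it costs no
more than the completion induced by that plan.

\begin{lemma}\label{lem:good}
Every node of every tree is good. In particular, $V$ is good.
\end{lemma}
\begin{proof}
A set of $\mathcal F$ that lies in one zone is good, by the first kind of
candidate. A set with a division into two good sets is good, by the second
kind.

We use induction on the size of the node $U$. If $U$ has children, then they
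are good, and so is $U$. If $U$ is a solid leaf, it lies in one zone. If $U$ is
a giant leaf, then it is a leaf of a main tree. Take the fringe $Y$ given by
Lemma~\ref{lem:fringe}, so that $U\setminus Y$ is good. Either $Y$ is empty, or
it is the root of a fringe tree and is good by induction. In both cases $U$ is
good. Finally, if $U$ is a block leaf, then $U\in\cL$, so $U$ is also the root
of its own main tree. There it is not a block, and one of the previous cases
applies.
\end{proof}

\begin{theorem}\label{thm:main}
\kaGCPP{}, and hence \kaCPP{}, can be solved deterministically in time
$2^{O(k\log k)}n^{O(1)}$. For $\mu\ge2$, the $\mu$-bounded instances can be
solved in time $\mu^{O(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Among the consistent states of $V$, choose one that minimizes the cost of the
stored completion plus the cost of the arcs. This gives a plan, which is
optimal by Lemma~\ref{lem:good}, and Lemma~\ref{lem:plan} turns it into a tour.
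If no plan of finite cost is found, then none exists.

An edge has at most $\bar\mu(2\bar\mu+1)$ labels, and each step of the dynamic
program labels at most $10q=80k$ edges. With Corollary~\ref{cor:family}, the
running time is $\bar\mu^{O(k)}n^{O(1)}$.
\end{proof}

The other problem shown to be fixed-parameter tractable in \cite{GJS} is the
{\sc Balanced Chinese Postman Problem} (BCPP). There the graph is undirected,
and we seek a cheapest multi-orientation in which out-degree minus in-degree
equals a prescribed number $t(v)$ at each vertex $v$. The parameter $p$ is the
sum of the positive numbers $t(v)$.

\begin{corollary}
BCPP can be solved in time $2^{O(p\log p)}n^{O(1)}$.
\end{corollary}
\begin{proof}
Treat each component separately. If its numbers $t(v)$ do not sum to zero,
there is no solution, and if they are all zero, we have the undirected postman
problem. Otherwise add at most $p$ arcs, so that $t(v)$ of them enter each $v$
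with $t(v)>0$ and $-t(v)$ of them leave each $v$ with $t(v)<0$. Give them costs
$c_a(1)=0$ and $c_a(j)=\infty$ for $j\ge2$, and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use three known facts. Under ETH, neither {\sc 3-SAT} with $\nu$ variables
nor {\sc 3-Coloring} with $\nu$ vertices can be solved in time
$2^{o(\nu)}n^{O(1)}$ \cite{IPZ}. Unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$, {\sc CNF-SAT} cannot be compressed in
polynomial time to instances, of any language, whose size is polynomial in the
number of variables \cite{FS}. In this section the postman problems are
decision problems with a budget.

Note that in any tour, the links traversed an even number of times form a
$T$-join, where $T$ is the set of vertices incident with an odd number of
links.

\subsection{Linear costs}

\begin{theorem}\label{thm:linear}
Under ETH, neither \kaCPP{} nor $2$-bounded \kaGCPP{} can be solved in time
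$2^{o(k)}n^{O(1)}$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, \kaCPP{}
has no polynomial kernel.
\end{theorem}
\begin{proof}
Take a CNF formula with $\nu$ variables and clauses $C_1,\dots,C_t$, where no
clause mentions a variable twice. We build in polynomial time an equivalent
instance with $k=5\nu+2$ arcs, in which a tour within the budget traverses no
link more than twice. This proves all the claims.

Each vertex has a \emph{level} in $\{0,\dots,t\}$. There is a \emph{hub} $h_i$
on each level $i$. For each variable $x$ there are vertices $\alpha_x$ on level
$0$ and $\beta_x$ on level $t$. They are joined by two internally disjoint
paths, the \emph{lanes} of the two literals of $x$. A lane has $t$ sections,
and section $j$ leads from level $j-1$ to level $j$. If the literal is not in
$C_j$, this section is one edge of weight $3$. If it is in $C_j$, the section
is a path of three edges of weight $1$, visiting the levels $j-1,j,j-1,j$.

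Join each inner vertex of a lane to the hub on its level by four edges, and
each $\alpha_x$ and $\beta_x$ to the hub on its level by five edges. Join
$h_{j-1}$ to $h_j$ by $2\nu-2|C_j|$ edges. Add $k$ arcs from $h_t$ to $h_0$.
All links outside the lanes have weight $3t\nu+1$. The budget is the total
weight of all links plus $3t\nu$.

The vertices of odd degree are exactly the $\alpha_x$ and $\beta_x$. A tour
within the budget can repeat only lane edges. By parity it repeats a whole lane
of each variable, and this exhausts the budget. So it traverses one lane of
each variable twice and all other links once. Such a choice of lanes is a truth
assignment. Let $\tau_j$ be the number of true literals in $C_j$. Counted with
these multiplicities, the number of edges between levels $j-1$ and $j$ is
\[
(2\nu+2|C_j|)+(2\nu-2|C_j|)+(\nu+2\tau_j)=5\nu+2\tau_j .
\]
The tour enters the levels below $j$ along all $5\nu+2$ arcs and must leave
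them equally often. Hence $\tau_j\ge1$ for all $j$.

Conversely, a satisfying assignment gives multiplicities whose sum at each
vertex is even. For each $j$ we can send $k$ units from level $j-1$ to level
$j$. The net amount that a lane vertex must exchange with its hub is at most
$4$, so these flows extend to a flow of value $k$ from $h_0$ to $h_t$. Closing
it with the arcs gives a plan within the budget.
\end{proof}

\subsection{General costs}

We go through an auxiliary problem, {\sc Sharing}. An instance consists of a
graph $\Gamma$ on the vertices $1,\dots,N$, an integer $B$, a nonempty list
$Z_e\subseteq\{0,\dots,B\}$ for each edge $e$, and an integer threshold $b_v$
for each vertex $v$. We must choose $z\in Z_e$ for each edge $e=uw$ with $u<w$.
Then $u$ \emph{receives} $z$ from this edge and $w$ receives $B-z$. Each vertex
$v$ must receive at least $b_v$ in total. Let $o_v$ be the number of edges $uw$
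with $u<v<w$.

The next proof follows the pattern of Marx's {\sc Grid Tiling} reductions (see
\cite[Chapter 14]{book}), with colors grouped as in \cite{LMS}.

\begin{lemma}\label{lem:share}
{\sc 3-Coloring} on $\nu$ vertices reduces in polynomial time to {\sc Sharing}
instances with the following properties, for some integers $s=O(\nu/\log\nu)$
and $D=O(\nu^{1/7})$: the maximum degree of $\Gamma$ is at most $5$, $B=D^4$,
$|Z_e|\le D^2$, $0\le b_v\le4B$ and $o_v\le2s$.
\end{lemma}
\begin{proof}
We may assume that $\nu$ is large. Put $g=\lceil(\log_3\nu)/7\rceil$, $D=3^g$
and $s=\lceil\nu/g\rceil\ge2$. Partition the vertices into $s$ groups of size
at most $g$, and number the proper colorings of each group by distinct digits
in $\{0,\dots,D-1\}$. For $i\ne j$, let $R_{ij}$ be the set of pairs of
colorings of groups $i$ and $j$ that together are proper. Let $R_{ii}$ be the
set of pairs of equal colorings of group $i$. The graph is $3$-colorable if and
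only if there are digits $\xi_1,\dots,\xi_s,\eta_1,\dots,\eta_s$ with
$(\xi_i,\eta_j)\in R_{ij}$ for all $i,j$. We may assume that no $R_{ij}$ is
empty.

Let $\Gamma$ consist of two copies of the $s\times s$ grid and a matching that
joins corresponding vertices. Order the vertices by row, then column, then
copy. Then $o_v\le2s$. Give each grid edge a position
$\gamma(e)\in\{0,1,2,3\}$, the same in both copies, so that edges with a common
end have different positions. A grid edge $e$ may take any \emph{value}
$\xi D^{\gamma(e)}$ with $\xi$ a digit. The matching edge at $(i,j)$ may take
any value
\[
B-\sum_{e\text{ horizontal}}\xi D^{\gamma(e)}
 -\sum_{e\text{ vertical}}\eta D^{\gamma(e)},
\qquad(\xi,\eta)\in R_{ij},
\]
where the sums range over the grid edges at $(i,j)$ in one copy. Expansions in
base $D$ are unique. So the values at a vertex $(i,j)$ sum to $B$ exactly when
its horizontal edges have digit $\xi$ and its vertical edges have digit $\eta$,
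for the pair chosen on its matching edge. If this holds everywhere, digits are
constant along rows and along columns. Hence values that sum to $B$ at every
vertex exist if and only if the input graph is $3$-colorable.

The graph $\Gamma$ is bipartite, with classes of equal size. Define the lists
so that the end of an edge in the first class receives its value and the other
end receives $B$ minus its value. Set $b_v=B$ in the first class and
$b_v=(\deg v-1)B$ in the second. The thresholds sum to $B|E(\Gamma)|$, which is
the total amount received. So they are all met if and only if they are all met
with equality, that is, if and only if the values at every vertex sum to $B$.
\end{proof}

We now represent the edges of $\Gamma$ by gadgets. A gadget passes a choice
from one of its ends to the other, yet adds only a constant to the cuts in
between.

\begin{theorem}\label{thm:general}
Under ETH, \kaGCPP{} cannot be solved in time $2^{o(k\log k)}n^{O(1)}$.
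\end{theorem}
\begin{proof}
Take an instance from Lemma~\ref{lem:share}. Put $\kappa=150D^2$ and
$k=4\kappa B+32s+2$. Both are even, and $k=O(D^6+s)=O(\nu/\log\nu)$. Thus
$k\log k=O(\nu)$, and it suffices to build an equivalent instance of \kaGCPP{}
with $k$ arcs in polynomial time.

\medskip\noindent\textbf{Construction.}
The first traversal of every link is free. There are three types of links. A
\emph{rigid} link has $c(j)=\infty$ for $j\ge2$. A \emph{tie} of price $\omega$
has $c(2)=\omega$ and $c(j)=\infty$ for $j\ge3$. A \emph{gate} has price $1$
and $c(j)=1$ for all $j\ge2$. Ties and gates are called \emph{flexible}.

Create hubs $h_0,\dots,h_N$ and $k$ rigid arcs from $h_N$ to $h_0$. For each
vertex $v$ of $\Gamma$, join $h_{v-1}$ to $h_v$ by $k-\kappa b_v-16o_v>0$ rigid
\emph{main} edges.

Let $e=uw$ be an edge of $\Gamma$ with $u<w$ and list $z_1<\dots<z_L$. Put
$z_0=0$ and $z_{L+1}=B$. The gadget of $e$ has \emph{rail} vertices
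$x_0,\dots,x_L$ and $y_0,\dots,y_L$. They are new, except that
\[
x_0=h_{u-1},\qquad y_0=h_u,\qquad x_L=h_{w-1},\qquad y_L=h_w .
\]
For $0\le j\le L$, join $x_j$ to $y_j$ by $\kappa(z_{j+1}-z_j)$ rigid edges,
called \emph{rungs}.

Add two disjoint paths on new vertices, the \emph{upper} and the \emph{lower
lane}. Each lane consists of $L$ consecutive sections of four edges: a gate, a
tie, a gate and a tie, all of price $1$. Every lane vertex is \emph{attached}
to one rail vertex by $k$ rigid edges. The five vertices of section $j$ are
attached, in order, to
\[
x_{j-1},\quad x_j,\quad y_{j-1},\quad y_j,\quad x_j .
\]
For $1\le j\le L$, add \emph{switch} $j$, a tie of price $4$ from the first
vertex of upper section $j$ to the last vertex of lower section $j$. Give each
flexible edge a parallel rigid twin. Finally, add one rigid edge between the
first vertex $\alpha_e$ of the upper lane and the last vertex $\beta_e$ of the
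lower lane.

The edges form a connected graph, and the vertices of odd degree are exactly
the $\alpha_e$ and $\beta_e$. The budget is $\sum_e4|Z_e|$.

\medskip\noindent\textbf{Choices.}
In a tour of finite cost, the edges traversed an even number of times include a
path of flexible edges from $\alpha_e$ to $\beta_e$ in each gadget. Number the
vertices of each lane $0,\dots,4L$. The price of a flexible edge is then the
difference of the numbers of its ends. So the path has price at least $4L$,
with equality only if the numbers increase along it. In that case, for some
$1\le a\le L$, it consists of upper sections $1,\dots,a-1$, switch $a$, and
lower sections $a+1,\dots,L$. A tour within the budget therefore selects such
an index $a$ in each gadget, and repeats no link outside the selected paths. We
read the index as the choice of $z_a\in Z_e$.

Fix a selection. Give each rail vertex a \emph{home} hub. For $j<a$ the homes
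of $x_j$ and $y_j$ are $h_{u-1}$ and $h_u$; these vertices form the \emph{left
half} of the gadget. For $j\ge a$ the homes are $h_{w-1}$ and $h_w$; these
vertices form the \emph{right half}. A lane vertex has the same home and half
as the rail vertex to which it is attached, and each hub is its own home. Count
selected ties twice and unselected edges once. We record three facts.
\begin{enumerate}
\item[(F1)] The ends of a selected gate have the same home. The vertices with a
given home are connected by attachments and selected gates.
\item[(F2)] The rungs give $\kappa z_a$ edges between the homes $h_{u-1}$ and
$h_u$, and $\kappa(B-z_a)$ edges between the homes $h_{w-1}$ and $h_w$.
\item[(F3)] Exactly $16$ edges of the gadget join its two halves. These are the
first three edges of section $a$ in each lane with their twins ($12$), switch
$a$ counted twice with its twin ($3$), and the edge $\alpha_e\beta_e$.
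\end{enumerate}
Let $W_v$ be the set of vertices with home in $\{h_0,\dots,h_{v-1}\}$, and let
$\sigma_v$ be the total that $v$ receives under the selection.

\medskip\noindent\textbf{From a tour to a solution.}
Consider a tour within the budget and its selection. It enters $W_v$ along all
$k$ arcs, so it leaves $W_v$ at least $k$ times along edges. We count the
traversals of the edges between $W_v$ and its complement. The main edges give
$k-\kappa b_v-16o_v$. By (F3), the gadgets of edges $uw$ with $u<v<w$ give
$16o_v$. By (F2), the rungs of the gadgets of edges at $v$ give
$\kappa\sigma_v$. Each of these at most five gadgets has $9L$ flexible edges,
and by (F1) no selected gate leaves $W_v$. So each gives at most
$27L+1\le28D^2$ further traversals. No other gadget contributes. Hence
\[
k\le k-\kappa b_v+\kappa\sigma_v+140D^2 .
\]
Since $140D^2<\kappa$, we get $\sigma_v\ge b_v$ for every $v$.

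\medskip\noindent\textbf{From a solution to a tour.}
Suppose that a selection has $\sigma_v\ge b_v$ for all $v$. Give multiplicity
$2$ to the selected ties, $k$ to the selected gates, and $1$ to all other
links. The cost equals the budget, and the sum of multiplicities at each vertex
is even. By Lemma~\ref{lem:plan}, it remains to find a flow of value $k$ from
$h_0$ to $h_N$ along the edges, with the multiplicities as capacities.

By (F1), a cut of capacity less than $k$ cannot separate two vertices with the
same home. By the max-flow min-cut theorem we may therefore contract every
vertex into its home. In each gadget, send one unit from left to right along
each of the $16$ edges of (F3), ignoring those that have become loops. All this
flow moves towards hubs of higher index. The amount $t_v$ of it that leaves
$W_v$ satisfies
\[
16o_v\le t_v\le16o_v+80\le k .
\]
By (F2), the main edges and rungs between $h_{v-1}$ and $h_v$ have total
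capacity $k-\kappa b_v-16o_v+\kappa\sigma_v\ge k-t_v$. Send $k-t_v$ units along
them from $h_{v-1}$ to $h_v$. Now exactly $k$ units leave each $W_v$ and none
enter it, so we have a flow of value $k$ from $h_0$ to $h_N$.
\end{proof}

\section{Related Open Problem}\label{sec:open}

For linear costs, the optimal dependence on $k$ now lies between
$2^{\Omega(k)}$ (under ETH) and $2^{O(k\log k)}$. We have not been able to
decide whether \kaCPP{} can be solved in time $2^{O(k)}n^{O(1)}$. Our
decomposition is already single-exponential, and the factor $\log k$ comes only
from the number of labels of a boundary edge. Theorem~\ref{thm:general} shows
that, under ETH, removing this factor requires more than the monotonicity of
the costs. Its proof relies on gates, whose cost is concave, so it gives no
evidence against a single-exponential algorithm for linear or convex costs.

\begin{thebibliography}{99}

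\bibitem{AKW} A. Anand, E. Kipouridis and K. W\k{e}grzycki. Counting over
unbreakable decompositions: a single-exponential parameterized algorithm for
Minimum Bisection. arXiv:2611.08202, 2026.

\bibitem{BNSW} R. van Bevern, R. Niedermeier, M. Sorge and M. Weller.
Complexity of arc routing problems. Chapter 2 in A. Corber\'an and G. Laporte
(eds.), \emph{Arc Routing: Problems, Methods, and Applications}, SIAM, 2014.

\bibitem{CLL} J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm
for the minimum node multiway cut problem. Algorithmica 55 (2009) 1--13.

\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx,
M. Pilipczuk, M. Pilipczuk and S. Saurabh. \emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{CLPPS} M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk and
S. Saurabh. Minimum Bisection is fixed-parameter tractable. SIAM J. Comput. 48
(2019) 417--450.

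\bibitem{EJ} J. Edmonds and E. L. Johnson. Matching, Euler tours and the
Chinese postman. Math. Programming 5 (1973) 88--124.

\bibitem{FF} L. R. Ford and D. R. Fulkerson. \emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{FS} L. Fortnow and R. Santhanam. Infeasibility of instance compression
and succinct PCPs for NP. J. Comput. Syst. Sci. 77 (2011) 91--106.

\bibitem{GJS} G. Gutin, M. Jones and B. Sheng. Parameterized complexity of the
$k$-arc Chinese Postman Problem. J. Comput. Syst. Sci. 84 (2017) 107--119.
arXiv:1403.1512.

\bibitem{GJW} G. Gutin, M. Jones and M. Wahlstr\"om. The Mixed Chinese Postman
Problem parameterized by pathwidth and treedepth. SIAM J. Discrete Math. 30
(2016) 2177--2205.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have
strongly exponential complexity? J. Comput. Syst. Sci. 63 (2001) 512--530.

\bibitem{Kor} T. Korhonen. Linear-time algorithms for $k$-edge-connected
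components, $k$-lean tree decompositions, and more. Proc. STOC 2025.

\bibitem{Kum} S. Kumabe. Single-exponential FPT algorithms for Minimum
Bisection and Matching Cut via a new unbreakable decomposition.
arXiv:2611.05982, 2026.

\bibitem{LMS} D. Lokshtanov, D. Marx and S. Saurabh. Slightly superexponential
parameterized problems. SIAM J. Comput. 47 (2018) 675--702.

\bibitem{Marx} D. Marx. Parameterized graph separation problems. Theor. Comput.
Sci. 351 (2006) 394--406.

\bibitem{MOR} D. Marx, B. O'Sullivan and I. Razgon. Finding small separators in
linear time via treewidth reduction. ACM Trans. Algorithms 9 (2013) article 30.

\bibitem{Pap} C. H. Papadimitriou. On the complexity of edge traversing.
J. ACM 23 (1976) 544--554.

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. X. Obstructions to
tree-decomposition. J. Combin. Theory Ser. B 52 (1991) 153--190.

\bibitem{SG} B. Sheng and G. Gutin. Solving routing problems via important
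cuts. arXiv:2201.12790, 2022.

\end{thebibliography}
\end{document}
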